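\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Power weights for spherical maximal functions]{A short proof of the power weight theorem for spherical maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraccaroli, Roos and Seeger determined, up to endpoints, the spaces $L^p(|x|^\alpha)$ on which a spherical maximal operator with an arbitrary set of radii is bounded. We give a simpler proof. The Legendre--Assouad function enters the upper bound when a two-weight inequality for a single sphere is integrated over the radii. It enters the lower bound through one example that works at all scales.
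\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and put $n=d-1$. Let $\sigma$ be the rotation invariant probability measure on $S^{d-1}$, and let $\sigma_t$ be its image under $x\mapsto tx$. For a nonempty set $\cE\subset(0,\infty)$ we consider
\[
A_tf=f*\sigma_t,\qquad M_\cE f=\sup_{t\in\cE}|A_tf|.
\]
With $w_\alpha(x)=|x|^\alpha$, the object of study is the type set
\[
\fT_\cE=\big\{(\tfrac1p,\tfrac\alpha p)\in[0,1]\times\R:\ M_\cE\text{ is bounded on }L^p(w_\alpha)\big\}.
\]

Its description involves two notions of dimension. Write $|J|_\times$ for the diameter of $J$ in the metric $|\log_2(s/t)|$ on $(0,\infty)$, and $N(E,\delta)$ for the least number of intervals of diameter $\delta$ in this metric that cover $E$. With $J$ ranging over intervals, set
\begin{align*}
\beta&=\limsup_{\delta\to0}\frac{\log\sup_{|J|_\times=1}N(\cE\cap J,\delta)}{\log(1/\delta)},\\
\nu^\sharp(\rho)&=\limsup_{\delta\to0}\frac{\log\sup_{\delta\le|J|_\times\le1}|J|_\times^{-\rho}N(\cE\cap J,\delta)}{\log(1/\delta)},\qquad\rho\in\R.
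\end{align*}
The first is a dilation invariant Minkowski dimension, and the second is the \emph{Legendre--Assouad function} of \cite{BRS,BRRS,FRS}. For $s\ge\beta$ let $(\nu^\sharp)^\dagger(s)=\sup\{\rho\ge0:\nu^\sharp(\rho)\le s\}$, and for $p\ge p_\beta=1+\beta/n$ let
\[
L(p)=n(p-2)-(\nu^\sharp)^\dagger\big(n(p-1)\big),\qquad U(p)=n(p-1)-\beta.
\]

\begin{thm}[Fraccaroli, Roos and Seeger \cite{FRS}]\label{thm:main}
For every $d\ge2$ and every nonempty $\cE\subset(0,\infty)$,
\begin{equation}\label{eq:main}
\overline{\fT_\cE}=\big\{(\tfrac1p,\tfrac\alpha p)\in[0,1]\times\R:\ p\ge p_\beta,\ L(p)\le\alpha\le U(p)\big\}.
\end{equation}
\end{thm}

On the line $1/p=0$ the right side is understood as its limit, the segment $\{0\}\times[0,n]$. This segment contains the point $(0,0)$ contributed by $L^\infty$, so only finite $p$ need be considered.\footnote{One may instead attach to $(0,u)$ the norm $\|w_uf\|_\infty$. Boundedness then gives $A_tw_{-u}\lesssim w_{-u}$ for $t\in\cE$. Letting $x\to0$ and $|x|\to t$ forces $0\le u<n$, so the closure is the same.}

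The unweighted problem was solved by Stein \cite{Stein} and Bourgain \cite{Bourgain} for $\cE=(0,\infty)$, and up to the endpoint by Seeger, Wainger and Wright \cite{SWW} for general $\cE$. Power weights were studied by Rubio de Francia \cite{Rubio} and Duoandikoetxea and Vega \cite{DV}. For general $\cE$, Duoandikoetxea and Seijo \cite{DS} settled the cases $\alpha\ge0$ and $p>d/n$, up to endpoints. Endpoint results, which are not part of Theorem \ref{thm:main}, can be found in \cite{Lee,BCSS,FLLRS}.

The proof in \cite{FRS} takes these two cases from \cite{DS}, along with a reduction to radii in $[1,2]$. In the remaining case each frequency piece of the operator is decomposed three more times: $x$ into dyadic annuli, the radii into intervals whose length depends on the annulus, and $f$ into matching shells. The innermost ball requires a lemma of its own. The same decompositions are used in \cite{FLLRS}. The lower bound in \cite{FRS} rests on two families of examples, one for intervals of radii longer than $\sqrt\delta$ and one for shorter intervals.

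We dispense with all three decompositions by letting the weight on $f$ depend on the radius. Let $A_t^j$ be the part of $A_t$ at frequency $2^j=\delta^{-1}$, and let $1<p<2$, $\alpha>-d$ and $\rho=n(p-2)-\alpha>0$. Interpolation between Fubini's theorem and Plancherel's theorem gives, for $t\approx1$,
\begin{equation}\label{eq:idea}
\int|A^j_tf(x)|^p|x|^\alpha\,dx\lesssim\delta^{n(p-1)}\int\frac{|f(y)|^p}{(\delta+||y|-t|)^{\rho}}\,dy.
\end{equation}
Summing the weight on the right over a $\delta$-net of radii gives at most $\delta^{-\nu^\sharp(\rho)-\eps}$, and this is the required bound. For the lower bound we use one example, in which both the support of $f$ and the set where $A_tf$ is large are curved. It is verified by expanding a square, with no distinction of cases.

No weighted estimate for spherical means is quoted. Apart from textbook tools we use two classical unweighted results, stated in \S\ref{sec:unweighted}, on which the earlier proof also depends.

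Several ingredients are borrowed. Frequency decomposition combined with interpolation with change of measure is the method of \cite{DV,DS,FRS}. Lemma \ref{lem:powers}(a), its use for $\alpha\ge0$, and the use of unweighted decay for $p>2$ follow ideas from \cite{Rubio,DV,DS}. Lemma \ref{lem:global} is a variant of \cite[Lemma 4]{DS}, and the test function for \eqref{eq:low2} is also from \cite{DS}. The example for \eqref{eq:low1} merges the two examples of \cite{FRS}, which have antecedents in \cite{DS,AHRS,RS}. Our contribution is this merged example and the route through \eqref{eq:idea}.

\subsection*{Notation}
Constants implicit in $\lesssim$ and $\approx$ may depend on $d$, $\cE$ and fixed exponents such as $p,\alpha,\eps$. They never depend on $f,j,\delta,r,t$ or on the piece $E$ defined below. As usual, boundedness means the a priori inequality for continuous compactly supported functions. A nonnegative lower semicontinuous function is an increasing limit of nonnegative $C_c^\infty$ functions. So it suffices to prove inequalities for $M_\cE$ for nonnegative $f\in C_c^\infty$, and they may then be applied to all nonnegative lower semicontinuous $f$.

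\section{Preliminaries}

\subsection{Entropy numbers}
A \emph{piece} of $\cE$ is a set $E=[1,2]\cap\lambda\cE$ with $\lambda>0$. For $0<\delta\le r\le1$, let $\cN(r,\delta)$ be the largest cardinality of a $\delta$-separated subset of $E\cap I$, over all pieces $E$ and all intervals $I\subset[1,2]$ of length $r$. Here distances are Euclidean. The logarithmic metric is dilation invariant and comparable to the Euclidean one on $[1,2]$. Hence $\cN(r,\delta)\approx\sup_{|J|_\times=r}N(\cE\cap J,\delta)$, and
\begin{equation}\label{eq:nu}
\nu^\sharp(\rho)=\limsup_{\delta\to0}\frac{\log\sup_{\delta\le r\le1}r^{-\rho}\cN(r,\delta)}{\log(1/\delta)}.
\end{equation}
Since $\cN(r,\delta)$ increases with $r$ and lies between $1$ and $2r/\delta$, we read off that $\nu^\sharp$ is nondecreasing and $1$-Lipschitz, that $\nu^\sharp(\rho)=\beta$ for $\rho\le0$, and that
\begin{equation}\label{eq:nubounds}
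\rho\le\nu^\sharp(\rho)\le\max\{1,\rho\}.
\end{equation}

\begin{lemma}\label{lem:potential}
Let $E$ be a piece, $\delta=2^{-j}\le1$, and $E(\delta)=\{t\ge1:\operatorname{dist}(t,E)<\delta\}$. For $\rho,\eps>0$,
\[
\sup_{s\in\R}\ \frac1\delta\int_{E(\delta)}\frac{dt}{(\delta+|s-t|)^\rho}\lesssim\delta^{-\nu^\sharp(\rho)-\eps}.
\]
\end{lemma}

\begin{proof}
For $\delta\le r\le1$, the part of $E(\delta)$ within distance $r$ of $s$ has measure $O(\delta\cN(r,\delta))$, and all of $E(\delta)$ has measure $O(\delta\cN(1,\delta))$. So the left side is at most a constant times $\sum_{k=0}^j2^{k\rho}\cN(2^{-k},\delta)$. Now use \eqref{eq:nu}.
\end{proof}

\subsection{An equivalent condition}
As in \cite{FRS}, we work with
\[
\rho=n(p-2)-\alpha,\qquad\Theta(p,\alpha)=\max\{\alpha+\beta,\ \nu^\sharp(\rho)\}.
\]
By the properties just listed, $\nu^\sharp(\rho)\le s$ holds exactly when $s\ge\beta$ and $\rho\le(\nu^\sharp)^\dagger(s)$. The conditions in \eqref{eq:main} therefore amount to $\Theta(p,\alpha)\le n(p-1)$. For $p\ge2$ they reduce by \eqref{eq:nubounds} to $-n\le\alpha\le U(p)$, which gives the limiting segment $\{0\}\times[0,n]$.

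Replacing $(p,\alpha)$ by $(p+h,\alpha+nh/2)$, with $h>0$, increases $\Theta$ by at most $nh/2$ and increases $n(p-1)$ by $nh$. So the right side of \eqref{eq:main} is the closure of the set where $\Theta(p,\alpha)<n(p-1)$. It remains to prove, for $1\le p<\infty$:
\begin{itemize}
\item[(N)] If $M_\cE$ is bounded on $L^p(w_\alpha)$, then $\Theta(p,\alpha)\le n(p-1)$.
\item[(S)] If $\Theta(p,\alpha)<n(p-1)$, then $M_\cE$ is bounded on $L^p(w_\alpha)$.
\end{itemize}

\subsection{Spherical means of powers}
The following lemma uses only that $\sigma$ gives mass $O(r^n)$ to any ball of radius $r$.

\begin{lemma}\label{lem:powers}
\textup{(a)} If $0\le b<n$, then $A_tw_{-b}\lesssim w_{-b}$ for all $t>0$.

\textup{(b)} If $b>0$, then for all $t\ge1$ and $\delta>0$,
\[
A_t\big[(\delta+|\cdot|)^{-n-b}\big](y)\lesssim(\delta+||y|-t|)^{-b}.
\]
\end{lemma}

\begin{proof}
(a) By scaling let $t=1$. If $|y|\ge2$, then $|y+\omega|\ge|y|/2$ for $\omega\in S^{d-1}$. If $|y|<2$, then $A_1w_{-b}(y)\lesssim\sum_{k\le2}2^{k(n-b)}\lesssim1\lesssim|y|^{-b}$.

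(b) Put $D=\delta+||y|-t|$. The quantity $\delta+|y+t\omega|$ is always at least $D$, and it is at most $2^{k+1}D$ on a set of $\sigma$-measure $O((2^kD)^n)$. So the mean is at most a constant times $\sum_{k\ge0}(2^kD)^{-b}$.
\end{proof}

\subsection{Unweighted estimates}\label{sec:unweighted}
Choose $\phi$ with $\widehat\phi$ smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\phi_j=2^{jd}\phi(2^j\cdot)$, $\psi_0=\phi_0$, and $\psi_j=\phi_j-\phi_{j-1}$ for $j\ge1$. Define
\[
A_t^jf=\sigma_t*\psi_j*f,\qquad M_E^jf=\sup_{t\in E}|A^j_tf|,
\]
so that $M_Ef\le\sum_{j\ge0}M^j_Ef$ for $f\in C_c^\infty$. We quote two facts.
\begin{itemize}
\item[(A)] $M_\cE$ is bounded on $L^p(\R^d)$ for $p>p_\beta$.
\item[(B)] For $2<p<\infty$ there is $\kappa>0$ with $\|M^j_{[1,2]}f\|_p\lesssim2^{-j\kappa}\|f\|_p$.
\end{itemize}
Fact (A) is the theorem of \cite{SWW}. Fact (B) is the frequency localized form of the spherical maximal theorem; see \cite{Rubio} for $d\ge3$ and \cite{Bourgain,MSS} for $d=2$. We use (B) only for $p>2$, outside the range where the shape of $\nu^\sharp$ matters.

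\subsection{A global to local reduction}

\begin{lemma}\label{lem:global}
Let $p>p_\beta$ and $\alpha<0$. Suppose that, uniformly over pieces $E$,
\begin{equation}\label{eq:local}
\int_{|x|<1}(M_Ef)^pw_\alpha\lesssim\|f\|_p^p.
\end{equation}
Then $M_\cE$ is bounded on $L^p(w_\alpha)$.
\end{lemma}

\begin{proof}
Let $f\ge0$, $f_k=f\one_{\{2^{k-1}<|y|<2^{k+2}\}}$ and $\cE_k=\cE\cap[2^k,2^{k+1}]$. Consider the sphere with center $x$ and radius $t\in\cE_k$. If $t\le2|x|$, its points satisfy $|y|\le3|x|$, and so $w_\alpha(x)\lesssim w_\alpha(y)$. If $t>2|x|$, then $|x|<2^k$ and $f=f_k$ on the sphere. Thus, pointwise,
\[
(M_\cE f)^pw_\alpha\lesssim\big(M_\cE[fw_{\alpha/p}]\big)^p+\sum_{k\in\mathbb Z}\one_{\{|x|<2^k\}}(M_{\cE_k}f_k)^pw_\alpha.
\]
Integrate, and apply (A) to the first term. By \eqref{eq:local} and scaling, the $k$th term of the sum contributes at most a constant times $2^{k\alpha}\|f_k\|_p^p\approx\int f_k^pw_\alpha$. The supports of the $f_k$ have bounded overlap, so the lemma follows.
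\end{proof}

\section{Lower bounds}

By \eqref{eq:nu} and the identity $\beta=\nu^\sharp(0)$, statement (N) is a consequence of the next lemma.

\begin{lemma}\label{lem:lower}
Suppose that $M_\cE$ is bounded on $L^p(w_\alpha)$, and let $\rho=n(p-2)-\alpha$. Then for $0<\delta<1/100$ and $\delta\le r\le1$,
\begin{align}
r^{-\rho}\cN(r,\delta)&\lesssim\delta^{-n(p-1)},\label{eq:low1}\\
\cN(1,\delta)&\lesssim\delta^{\alpha-n(p-1)}.\label{eq:low2}
\end{align}
\end{lemma}

\begin{proof}
By scaling, the operators $M_E$ associated with pieces are uniformly bounded on $L^p(w_\alpha)$. Let $T$ be a $\delta$-separated subset of $E\cap[a,a+r]$, where $[a,a+r]\subset[1,2]$. Fix a unit vector $e$, put $z=(a+3r)e$, and define
\begin{align*}
Y&=\big\{y:\ |y-z|<3\delta/r,\ \big||y|^2-|z|^2\big|<41\delta\big\},\\
X_t&=\big\{z-s\omega:\ t\le s<t+\delta,\ \omega\in S^{d-1},\ |\omega-e|<r\big\},\qquad t\in T.
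\end{align*}
On $Y$ we have $|y|\approx1$, and polar coordinates give $|Y|\lesssim\delta(\delta/r)^n$. The sets $X_t$ are disjoint and have measure $\approx\delta r^n$. For $x=z-s\omega\in X_t$ we have $r\le|z|-s\le3r$, and hence $r\le|x|\le6r$.

Take such an $x$, and let $y=x+t\theta$ with $\theta\in S^{d-1}$ and $|\theta-\omega|<\delta/r$. Then $|y-z|=|t\theta-s\omega|<3\delta/r$. Expanding $|y-x|^2-|z-x|^2$ gives
\[
|y|^2-|z|^2=t^2-s^2+2\langle x,y-z\rangle,
\]
and the right side is less than $5\delta+36\delta$ in absolute value. So $y\in Y$, which shows that $A_t\one_Y\gtrsim(\delta/r)^n$ on $X_t$. Testing $M_E$ on $\one_Y$ yields
\[
\#T\cdot\delta r^{n+\alpha}(\delta/r)^{np}\lesssim\delta(\delta/r)^n,
\]
and this is \eqref{eq:low1}.

The case $r=\delta$ of \eqref{eq:low1} shows that $\alpha\ge-n$. So the indicator $f$ of $\{|y|<2\delta\}$ satisfies $\int f^pw_\alpha\approx\delta^{d+\alpha}$. Let $T\subset E$ be any $\delta$-separated set. For $t\in T$ we have $A_tf\gtrsim\delta^n$ on the shell $t\le|x|<t+\delta$, and these shells are disjoint. Hence $\#T\cdot\delta^{1+np}\lesssim\delta^{d+\alpha}$, which is \eqref{eq:low2}.
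\end{proof}

\section{Upper bounds}

We derive (S) from the following estimate, whose proof is given in \S\ref{sec:proofprop}.

\begin{proposition}\label{prop:main}
Let $1<p<2$, $\alpha>-d$ and $\rho=n(p-2)-\alpha>0$. For every $\eps>0$, uniformly over pieces $E$ and $j\ge0$,
\[
\int(M^j_Ef)^pw_\alpha\lesssim2^{j(\nu^\sharp(\rho)-n(p-1)+\eps)}\|f\|_p^p.
\]
\end{proposition}

Assume that $\Theta(p,\alpha)<n(p-1)$. Then $p>p_\beta$, and $\alpha>-n$ by \eqref{eq:nubounds}.

\subsection{The case \texorpdfstring{$\alpha\ge0$}{of nonnegative alpha}}
Since $\alpha<n(p-p_\beta)$, there is $q\in(p_\beta,p)$ with $b=\alpha/(p-q)<n$. For $f\ge0$ put $g=f^{p/q}w_{\alpha/q}$. By H\"older's inequality and Lemma \ref{lem:powers}(a),
\[
(A_tf)^p\le(A_tg)^q(A_tw_{-b})^{p-q}\lesssim(A_tg)^qw_{-\alpha}.
\]
Now (A) gives $\int(M_\cE f)^pw_\alpha\lesssim\int g^q=\int f^pw_\alpha$.

\subsection{The case \texorpdfstring{$\alpha<0$}{of negative alpha}}
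By Lemma \ref{lem:global} it is enough to prove \eqref{eq:local}.

Let $p<2$. If $\rho\le0$, decrease $\alpha$ until $\rho$ is a small positive number. This strengthens \eqref{eq:local}, and by continuity it preserves $\nu^\sharp(\rho)<n(p-1)$, hence also $\alpha>-n$. Proposition \ref{prop:main} now gives geometric decay in $j$, and \eqref{eq:local} follows by summation.

If $p=2$, the hypothesis also holds for some $q<2$ in place of $p$. We then use the previous case and $(M_Ef)^2\le(M_E[|f|^{2/q}])^q$.

Let $p>2$. Apply Proposition \ref{prop:main} with an exponent $q\in(1,2)$, the weight $w_{-n}$ and $\eps=2-q$. The corresponding value of $\rho$ is $n(q-1)$, and $\nu^\sharp(\rho)-\rho\le2-q$ by \eqref{eq:nubounds}. Marcinkiewicz interpolation with the trivial $L^\infty$ bound gives
\[
\int(M^j_Ef)^pw_{-n}\lesssim2^{2j(2-q)}\|f\|_p^p.
\]
Write $\alpha=-\theta n$ with $0<\theta<1$. By H\"older's inequality and (B),
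\[
\int(M^j_Ef)^pw_\alpha\lesssim2^{2j(2-q)\theta}\,2^{-j\kappa p(1-\theta)}\|f\|_p^p.
\]
For $q$ close to $2$ this decays geometrically, and \eqref{eq:local} follows again.

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proofprop}
Put $\delta=2^{-j}$ and $K_t=\sigma_t*\psi_j$. We first prove \eqref{eq:idea}, together with its analogue for the derivative in $t$.

\begin{lemma}\label{lem:fixed}
Let $p,\alpha,\rho$ be as in Proposition \ref{prop:main}, let $1\le t\le3$, and let $K$ be either $K_t$ or $\delta\,\partial_tK_t$. Then
\[
\int|K*f|^pw_\alpha\lesssim\delta^{n(p-1)}\int\frac{|f(y)|^p}{(\delta+||y|-t|)^\rho}\,dy.
\]
\end{lemma}

\begin{proof}
Let $b=\rho/(2-p)>0$, and define
\[
v(x)=(\delta+|x|)^{-n-b},\qquad u(y)=(\delta+||y|-t|)^{-b}.
\]
Then $v^{2-p}=(\delta+|x|)^\alpha$ and $u^{2-p}=(\delta+||y|-t|)^{-\rho}$. Fix $m>d+n+b$ and let $\Phi(x)=\delta^{-d}(1+|x|/\delta)^{-m}$. Since $\delta+|x|\le(\delta+|x-y|)(1+|y|/\delta)$, we have
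\begin{equation}\label{eq:stable}
\Phi*v\lesssim v,\qquad\Phi*v^{2-p}\lesssim v^{2-p}.
\end{equation}

From $|\psi_j|+\delta|\nabla\psi_j|\lesssim\Phi$ we get $|K|\lesssim\sigma_t*\Phi$. By Fubini's theorem, \eqref{eq:stable} and Lemma \ref{lem:powers}(b),
\[
\int|K*f|\,v\lesssim\int|f|\,(\sigma_t*\Phi*v)\lesssim\int|f|\,u.
\]
The standard bound $|\widehat\sigma(\xi)|+|\nabla\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-n/2}$ and Plancherel's theorem give
\[
\int|K*f|^2\lesssim\delta^n\int|f|^2.
\]
By the Stein--Weiss theorem on interpolation with change of measure \cite{SW}, these two inequalities imply
\begin{equation}\label{eq:interp}
\int|K*f|^pv^{2-p}\lesssim\delta^{n(p-1)}\int|f|^pu^{2-p}.
\end{equation}

It remains to replace $v^{2-p}$ by $w_\alpha$. We have $w_\alpha\lesssim v^{2-p}+w_\alpha\one_{\{|x|\le\delta\}}$, and the last term has integral $O(\delta^{d+\alpha})$ because $\alpha>-d$. So \eqref{eq:stable} gives
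\[
\Phi*w_\alpha\lesssim v^{2-p}+\delta^{d+\alpha}\Phi\lesssim v^{2-p}.
\]
The function $g=K*f$ satisfies $g=\phi_{j+1}*g$, so $|g|^p\lesssim\Phi*|g|^p$ by H\"older's inequality. Therefore
\[
\int|g|^pw_\alpha\lesssim\int|g|^p\,(\Phi*w_\alpha)\lesssim\int|g|^pv^{2-p},
\]
and \eqref{eq:interp} finishes the proof.
\end{proof}

For $t\in E$, the interval $[t,t+\delta)$ lies in $E(\delta)\subset[1,3]$. The fundamental theorem of calculus on this interval and H\"older's inequality give
\[
(M^j_Ef)^p\lesssim\frac1\delta\int_{E(\delta)}\big(|K_t*f|^p+|\delta\,\partial_tK_t*f|^p\big)\,dt.
\]
Integrate against $w_\alpha$, and apply Lemma \ref{lem:fixed} and then Lemma \ref{lem:potential}:
\begin{align*}
\int(M^j_Ef)^pw_\alpha&\lesssim\delta^{n(p-1)}\int|f(y)|^p\Big(\frac1\delta\int_{E(\delta)}\frac{dt}{(\delta+||y|-t|)^\rho}\Big)\,dy\\
&\lesssim\delta^{n(p-1)-\nu^\sharp(\rho)-\eps}\|f\|_p^p.
\end{align*}
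This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}.\qed

\begin{remark}
It matters that we interpolate before integrating in $t$. In the opposite order, $\nu^\sharp(\rho)$ would be replaced by $(2-p)\nu^\sharp(b)+(p-1)\nu^\sharp(0)$. As $\nu^\sharp$ is convex and $\rho=(2-p)b$, this is larger unless $\nu^\sharp$ is affine on $[0,b]$.
\end{remark}

\end{document}
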